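\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usetikzlibrary{arrows.meta}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Pro}[Def]{Proposition}
\newtheorem{Rem}[Def]{Remark}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Exp}[Def]{Example}
\newtheorem{Theo}[Def]{Theorem}
\newtheorem{Ques}[Def]{Question}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\coh}{coh}
\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}

\title{Crepant resolutions that are not moduli spaces of $G$-constellations}
\author{Claude}
\date{Autonomous unpublished manuscript}

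\begin{document}

\begin{abstract}
Let $G \leq \SL_n(\C)$ be a finite abelian group. For $n = 3$, Craw and Ishii proved that every projective crepant resolution of $\C^n/G$ is a moduli space of $\theta$-stable $G$-constellations for some generic $\theta$. We show that this statement is false for every $n \geq 4$. For a group $G \simeq C_4 \times C_4$ in $\SL_4(\C)$, we construct a projective crepant resolution on which every natural family of $G$-constellations has a decomposable member. This resolution is not a fine moduli space of $G$-constellations, and it has no tilting bundle whose endomorphism algebra is the skew-group algebra. A natural family determines one cut of the McKay quiver for each lattice point of the junior simplex, and we use the height functions of these cuts to locate sources and sinks. The same method gives a group-theoretic obstruction, infinitely many further counterexamples in dimension four, and counterexamples among the resolutions of the hypersurfaces $y_1 \cdots y_n = t^3$ for $n \geq 5$.
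\end{abstract}

\maketitle

\section*{Introduction}
The McKay correspondence \cite{McKay} relates the representations of a finite group $G \leq \SL_n(\C)$ to the geometry of the crepant resolutions of $\C^n/G$. Its most successful explanation is that such a resolution parametrises modules over the skew-group algebra $R \ast G$, where $R = \C[x_1, \ldots, x_n]$. The relevant modules are the \emph{$G$-constellations}, those which afford the regular representation of $G$. For a generic stability parameter $\theta$, the $\theta$-stable ones have a fine moduli space $\MM_\theta$, of which the $G$-Hilbert scheme is a special case. If $n \leq 3$, then by the work of Bridgeland, King and Reid \cite{BKR} the space $\MM_\theta$ is a projective crepant resolution, and its universal family induces a derived equivalence with $R \ast G$.

The converse, that every projective crepant resolution is of the form $\MM_\theta$, goes back to Craw's thesis \cite{Craw}, see the account in \cite{Log1}, and is now known as the Craw--Ishii conjecture. In dimension three it was proved by Craw and Ishii \cite{CI} for abelian groups and by Yamagishi \cite{Yam2} for all groups, after special cases such as \cite{IINdC}. A version for $\operatorname{GL}_3(\C)$ is studied by Jung \cite{Jung}. In higher dimension, $\MM_\theta$ may be reducible, and its coherent component $Y_\theta$ may be singular or discrepant. One therefore fixes a projective crepant resolution and asks whether it is the normalisation of $Y_\theta$ for a suitable $\theta$.

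For abelian groups in arbitrary dimension, the closest results are due to Logvinenko and Yamagishi. Logvinenko \cite{Log1, Log2} classified the \emph{natural} families of $G$-constellations on a given resolution, and showed that they always exist. Yamagishi \cite{Yam1} proved that a crepant resolution is the normalisation of a fine moduli space, not necessarily obtained from a stability parameter, precisely when it carries a natural family with indecomposable fibres. He also realised the resolutions obtained by successive blow-ups as normalised coarse moduli spaces. To our knowledge, it has remained open whether the Craw--Ishii statement holds for $n \geq 4$, and also whether Yamagishi's condition can always be met. We answer both questions in the negative.

\begin{Theo}[= Theorem~\ref{Theo: Main}]
Let $n \geq 4$ and let $G = \langle \frac14(1,2,1,0), \frac14(2,1,0,1) \rangle \leq \SL_4(\C) \leq \SL_n(\C)$. There exist a projective crepant resolution $X \to \C^n/G$ and a point $p \in X$ such that every natural family of $G$-constellations on $X$ has a decomposable fibre at $p$. In particular, $X$ is not isomorphic to $\MM_\theta$, to $Y_\theta$, or to the normalisation of $Y_\theta$, for any generic $\theta$.
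\end{Theo}

The bound on $n$ is optimal by \cite{CI}. The theorem also has consequences for the derived McKay correspondence. By Kawamata \cite{Kawamata}, the variety $X$ is derived equivalent to $R \ast G$. Logvinenko \cite{Log3} pointed out that the shape of Kawamata's equivalences was unclear, and studied when an equivalence is induced by a natural family. For our $X$, no natural family induces one, and no tilting bundle on $X$ has $R \ast G$ as its endomorphism algebra over $R^G$.

Our method comes from higher Auslander--Reiten theory. Dramburg and Gasanova \cite{DG1} classified the $3$-preprojective gradings of $R \ast G$ by studying periodic \emph{cuts} of the McKay quiver through their height functions, and extended this to all dimensions in \cite{DG2}. The slope of the height function, called the type, is a lattice point of a simplex, and a cut whose type is an interior point leaves an acyclic quiver. In those papers the cuts are considered one at a time. A family of constellations on a toric resolution amounts to one cut of \emph{every} type, and its fibres are described by unions of cuts. If a vertex is a source for one fibre and a sink for another, then the two fibres cannot both be stable. We show that height functions can force this to happen whichever cuts are chosen.

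This leads to an obstruction which only involves the group and the triangulation $\Sigma$ of the junior simplex defining the resolution. For a lattice point $v$, let $G_v$ be the subgroup acting trivially on the coordinates where $v$ vanishes. For a simplex $\tau$, let $G_\tau$ be generated by the groups $G_v$ of its vertices. We call a family \emph{Schurian} if every nonzero morphism between two of its fibres is invertible. Families of stable modules have this property, and so do families inducing a derived equivalence.

\begin{Theo}[= Theorem~\ref{Theo: Criterion}]
Suppose that $\Sigma$ contains simplices $\tau$ and $\tau'$ with the same support such that $G_\tau \neq 1$ and $G_\tau \cap G_{\tau'} = 1$. Then the resolution $X_\Sigma$ has no Schurian natural family.
\end{Theo}

We use this to show that the failure is not confined to one group. It even occurs for hypersurface singularities, where we need a finer argument comparing several pairs of simplices.

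\begin{Theo}[= Theorems~\ref{Theo: Fourfolds} and \ref{Theo: Hypersurfaces}]
Each of the following quotient singularities has a projective crepant resolution with no Schurian natural family.
\begin{enumerate}
\item $\C^4/G$, where $G = \{ \diag(g_1, \ldots, g_4) \in \SL_4(\C) \mid g_1^p = g_2^q = g_3^{pq} = 1 \}$ for coprime integers $p \geq 2$ and $q \geq 3$.
\item The hypersurface $y_1 \cdots y_n = t^3$, for $n \geq 5$.
\end{enumerate}
\end{Theo}

The description of natural families by their orders of vanishing is due to Logvinenko \cite{Log2}, and the appearance of cut quivers in this context is noted in \cite{DG2}. Sources and sinks were used to study families of constellations in dimension three in \cite{Log3, CL}. We reprove the facts about families and cuts that we need. Our results concern a given resolution and fine moduli spaces. We do not decide whether some other crepant resolution of the same singularity is always a moduli space, nor what happens for non-generic $\theta$, see Questions~\ref{Ques: Existence} and \ref{Ques: Coarse}.

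\subsection*{Outline}
Section~\ref{Sec: Constellations} sets up toric resolutions and natural families, and reduces the moduli and tilting statements to the existence of a Schurian family. In Section~\ref{Sec: Heights}, we attach height functions and cuts to a family. In Section~\ref{Sec: Sources}, we derive the obstruction from sources and sinks. The main counterexample is constructed in Section~\ref{Sec: Counterexample}, and the two infinite families in Section~\ref{Sec: Families}.

\subsection*{Notation}
The following conventions are in force in all sections.
\begin{enumerate}
\item We work over $\C$, and points of varieties are closed points.
\item The group $G \leq \SL_n(\C)$ is finite and consists of diagonal matrices. It acts on $R = \C[x_1, \ldots, x_n]$ by scaling the variables.
\item The standard basis of $\mathbb{Q}^n$ is $e_1, \ldots, e_n$, and the standard pairing is $\langle -,- \rangle$.
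\item A vector $v \in \mathbb{Q}^n$ also stands for the matrix $\diag(e^{2\pi i v_1}, \ldots, e^{2 \pi i v_n})$. Its support is $\supp(v) = \{ i \mid v_i \neq 0 \}$.
\item A simplex is identified with its set of vertices. Its support is the union of their supports.
\item The residue $a \bmod r$ is taken in $\{0, \ldots, r-1\}$.
\end{enumerate}

\section{Crepant resolutions and \texorpdfstring{$G$}{G}-constellations}\label{Sec: Constellations}
We begin with the two kinds of objects that we want to compare.

\subsection{Toric resolutions}
We refer to \cite{CLS} for toric geometry. Let $N \supseteq \Z^n$ be the lattice of all $v \in \mathbb{Q}^n$ whose matrix lies in $G$, so that $N/\Z^n \simeq G$. The dual lattice $M \subseteq \Z^n$ consists of the exponents of the invariant Laurent monomials, and it contains $(1, \ldots, 1)$. We identify the character group $\hat G$ with $\Z^n/M$, write it additively, and denote the class of $e_i$ by $\rho_i$. For $H \leq G$, we write $H^\bot \leq \hat G$ for the group of characters trivial on $H$.

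The \emph{junior simplex} $\Delta = \conv(e_1, \ldots, e_n)$ has normalised volume $|G|$ with respect to $N$. A triangulation $\Sigma$ of $\Delta$ with vertices in $N$ is \emph{unimodular} if each maximal simplex is a basis of $N$. In this case every point of $\Delta \cap N$ is a vertex, and the cones over the simplices define a crepant resolution
\[ \pi \colon X_\Sigma \to \C^n/G. \]
The resolution is projective if $\Sigma$ is \emph{regular}, meaning that it is the projection of the lower convex hull of a lift of its vertices.

Each $v \in \Delta \cap N$ gives a prime divisor $D_v$, along which $x^m$ has order $\langle v, m \rangle$ for $m \in M$. The union of these divisors is the complement of the open torus. Each simplex $\tau \in \Sigma$ has a distinguished point $p_\tau \in X_\Sigma$. It lies on $D_v$ exactly when $v \in \tau$, and $x^m(p_\tau) = 1$ whenever $m \in M$ is orthogonal to $\tau$.

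\subsection{Natural families}
An $R \ast G$-module is the same as a $\hat G$-graded $R$-module, where $x_i$ has degree $\rho_i$. It is a \emph{$G$-constellation} if all its graded pieces are one-dimensional.

Let $\theta \colon \hat G \to \mathbb{Q}$ have sum zero. A constellation is \emph{$\theta$-stable} if $\theta$ has positive sum over the degrees of every nonzero proper submodule, and \emph{$\theta$-semistable} if these sums are non-negative. The parameter is \emph{generic} if the two notions agree. For generic $\theta$, there is a fine moduli space $\MM_\theta$ of $\theta$-stable constellations \cite{King, CI}. Its \emph{coherent component} $Y_\theta$ is the reduced irreducible component containing the free orbits. It is projective and birational over $\C^n/G$, see \cite{CMT}.

\begin{Def}
Let $\pi \colon X \to \C^n/G$ be a resolution. A \emph{natural family} on $X$ is a sum of line bundles $\F = \bigoplus_{\chi \in \hat G} \LL_\chi$ together with commuting endomorphisms $x_1, \ldots, x_n$, such that $x_i(\LL_\chi) \subseteq \LL_{\chi + \rho_i}$ and every $f \in R^G$ acts as multiplication by $\pi^* f$. Its fibres $\F_p$ are $G$-constellations. We call $\F$ \emph{Schurian} if, for all $p, q \in X$, every nonzero morphism $\F_p \to \F_q$ is an isomorphism.
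\end{Def}

Natural families are called \emph{gnat-families} in \cite{Log2, Log3, Yam1}. The fibres of a Schurian family are indecomposable, as one sees by taking $p = q$. The next proposition is standard, and explains why it suffices to rule out Schurian families.

\begin{Pro}\label{Pro: Schurian}
A resolution $\pi \colon X \to \C^n/G$ has a Schurian natural family in each of the following cases.
\begin{enumerate}
\item As a variety, $X$ is isomorphic to $\MM_\theta$, to $Y_\theta$, or to the normalisation of $Y_\theta$, for some generic $\theta$.
\item For some natural family $\F$, the functor
\[ \mathbf{R}\Gamma(X, \F \otimes -) \colon \Db(\coh X) \to \Db(\operatorname{mod} R \ast G) \]
is fully faithful.
\item There is a tilting bundle $\mathcal{T}$ on $X$ with $\End_X(\mathcal{T}) \simeq R \ast G$ as $R^G$-algebras.
\end{enumerate}
\end{Pro}

\begin{proof}
(1) Since $X$ is a smooth variety, in all three cases it is isomorphic to the normalisation of $Y_\theta$. Pull back the universal family to $X$. A nonzero morphism between stable modules is invertible, so this family has the required property on fibres. It is natural with respect to the proper birational morphism $\pi' \colon X \to Y_\theta \to \C^n/G$, since this can be checked on the dense set of free orbits.

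Both $\pi$ and $\pi'$ identify $R^G$ with $\Gamma(X, \mathcal{O}_X)$, so they differ by an automorphism of $\C^n/G$. As $G$ contains no pseudo-reflections, the smooth locus of $\C^n/G$ is $U/G$, where $U \subseteq \C^n$ is the free locus. The complement of $U$ has codimension at least $2$, so $U$ is simply connected. Thus every automorphism of $\C^n/G$ lifts to an automorphism of $U$ normalising $G$, and the lift extends to $\C^n$. It therefore induces an automorphism of $R \ast G$ preserving $G$. Twisting the family by such an automorphism makes it natural with respect to $\pi$, and does not change the morphisms between its fibres.

(2) The functor sends $\mathcal{O}_p$ to $\F_p$. Hence $\Hom(\F_p, \F_q)$ is zero for $p \neq q$, and is $\C$ for $p = q$.

(3) The primitive idempotents $\epsilon_\chi \in \C G$ decompose $\mathcal{T}$ into bundles $\LL_\chi$ with $\End_X(\LL_\chi) \simeq \epsilon_\chi (R \ast G) \epsilon_\chi \simeq R^G$. Since $\pi$ is birational, this forces $\LL_\chi$ to have rank one. So $\mathcal{T}$ is a natural family. Its dual is also tilting, so the functor $\mathbf{R}\!\Hom_X(\mathcal{T}^\vee, -) = \mathbf{R}\Gamma(X, \mathcal{T} \otimes -)$ is an equivalence, and (2) applies.
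\end{proof}

\section{Height functions and cuts}\label{Sec: Heights}
The \emph{McKay quiver} $Q$ has vertex set $\hat G$, and an arrow $\chi \to \chi + \rho_i$ of \emph{type} $i$ for every $\chi$ and $i$. It is covered by the quiver on $\Z^n$ with arrows $y \to y + e_i$. A path using each type exactly once is closed, and is called an \emph{elementary cycle}. A \emph{cut} is a set of arrows containing exactly one arrow of each elementary cycle.

\begin{Def}
Let $v \in \Delta \cap N$. A \emph{height function of type $v$} is a map $h \colon \Z^n \to \Z$ such that
\[ h(y + e_i) \geq h(y) \quad \text{and} \quad h(y + m) = h(y) + \langle v, m \rangle \]
for all $y \in \Z^n$, $1 \leq i \leq n$ and $m \in M$. The increment $h(y+e_i) - h(y)$ only depends on the corresponding arrow of $Q$. We write $C(h)$ for the set of arrows with nonzero increment.
\end{Def}

The increments along an elementary cycle add up to $\langle v, (1, \ldots, 1) \rangle = 1$. Hence all increments are $0$ or $1$, and $C(h)$ is a cut. Our normalisation differs from the one in \cite{DG1, DG2}, where the height function is $\sum_i y_i - n h(y)$ up to a constant, and the type is $|G| v$.

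We will mostly use types on the boundary of $\Delta$. Their cuts have extra periods, which are controlled by the subgroup
\[ G_v = \{ \diag(g_1, \ldots, g_n) \in G \mid g_i = 1 \text{ for all } i \notin \supp(v) \}. \]
By duality of finite abelian groups, $G_v^\bot$ is generated by the $\rho_i$ with $i \notin \supp(v)$.

\begin{Lem}\label{Lem: Periods}
Let $h$ be a height function of type $v$. Then $C(h)$ contains no arrow of type $i \notin \supp(v)$, and $C(h)$ is invariant under translation by $G_v^\bot$. In particular, if $v = e_j$, then $C(h)$ is the set of all arrows of type $j$.
\end{Lem}

\begin{proof}
Let $v_i = 0$. Since $|G| e_i \in M$, we have $h(y + |G| e_i) = h(y)$, and monotonicity gives $h(y + e_i) = h(y)$ for all $y$. This proves the first two claims. The last one follows because every arrow lies on an elementary cycle.
\end{proof}

For some types, these periods leave no freedom except for a translation. The cuts which then appear are those of Amiot, Iyama and Reiten \cite{AIR}, pulled back to $Q$ as in \cite{DG1}.

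\begin{Lem}\label{Lem: Rigid}
Suppose that $G_v$ is generated by $v$ and has order $r$, and that $v_j = \frac1r$ for some $j$. Let $h$ be a height function of type $v$. Then there is $s \in \Z$ with $h(y) = \lfloor \langle v, y \rangle + \frac{s}{r} \rfloor$. Consequently, if we label the class $\chi$ of $y$ by
\[ \lambda_v(\chi) = (r \langle v, y \rangle + s) \bmod r, \]
then the following hold.
\begin{enumerate}
\item The arrow of type $i$ starting at $\chi$ is in $C(h)$ if and only if $\lambda_v(\chi) \geq r - r v_i$.
\item The arrow of type $i$ ending at $\chi$ is in $C(h)$ if and only if $\lambda_v(\chi) < r v_i$.
\end{enumerate}
\end{Lem}

\begin{proof}
The function $h(y) - \langle v, y \rangle$ is invariant under $M$, and under $e_i$ for $i \notin \supp(v)$. It therefore descends to $\hat G / G_v^\bot$, which is identified with $\Z/r\Z$ by $y \mapsto r \langle v, y \rangle$. Hence $h(y) = H(r \langle v, y \rangle)$ for a function $H$ on $\Z$ with $H(t + r) = H(t) + 1$. Since $H(t) = h(t e_j)$, this function is integer-valued and non-decreasing. Thus $H(t) = \lfloor \frac{t+s}{r} \rfloor$ for some $s$. An arrow is in the cut exactly when adding $r v_i$ makes the label wrap around, which gives (1) and (2).
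\end{proof}

We now pass from families to cuts. The next statement is contained in Logvinenko's classification \cite{Log2}, in different language.

\begin{Pro}\label{Pro: Families give cuts}
Let $\F$ be a natural family on $X_\Sigma$. For every $v \in \Delta \cap N$ there is a height function $h_v$ of type $v$ such that the following holds. For each $\tau \in \Sigma$, an arrow of $Q$ acts as zero on the fibre $\F_{p_\tau}$ if and only if it lies in $\bigcup_{v \in \tau} C(h_v)$.
\end{Pro}

\begin{proof}
The arrow of type $i$ at $\chi$ acts by a section of $\LL_\chi^\vee \otimes \LL_{\chi + \rho_i}$. The product of these sections along an elementary cycle is the function $x_1 \cdots x_n$, which has no zeros on the open torus. So the zero locus of each arrow is a union of divisors $D_v$, and each $x_i$ acts invertibly on rational sections of $\F$.

Fix a nonzero rational section $\xi$ of $\LL_0$. For $y \in \Z^n$ of class $\chi$, let $h_v(y)$ be the order along $D_v$ of the rational section $x^y \xi$ of $\LL_\chi$. Every $m \in M$ is a difference of two non-negative elements of $M$, so by naturality $x^m$ acts as multiplication by the rational function $x^m$. This gives $h_v(y+m) = h_v(y) + \langle v, m \rangle$. The increment $h_v(y + e_i) - h_v(y)$ is the order of vanishing along $D_v$ of the corresponding arrow, and so it is non-negative. Thus $h_v$ is a height function of type $v$, and an arrow vanishes on $D_v$ exactly when it lies in $C(h_v)$. The claim follows since $p_\tau \in D_v$ if and only if $v \in \tau$.
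\end{proof}

Whenever a natural family is given, we fix such height functions and write $C_v = C(h_v)$. The \emph{cut quiver} $Q_\tau$ is obtained from $Q$ by deleting $C_v$ for all $v \in \tau$. Its arrows are the ones acting nontrivially on $\F_{p_\tau}$.

\section{Sources and sinks}\label{Sec: Sources}
In this section, we fix a unimodular triangulation $\Sigma$ and a natural family $\F$ on $X_\Sigma$. For $\tau \in \Sigma$, let $G_\tau$ be the subgroup generated by the $G_v$ with $v \in \tau$. Then $G_\tau^\bot = \bigcap_{v \in \tau} G_v^\bot$, so $Q_\tau$ is invariant under $G_\tau^\bot$ by Lemma~\ref{Lem: Periods}.

\begin{Def}
Let $\tau \in \Sigma$ have support $I$. A vertex $\chi \in \hat G$ is a \emph{source of $\tau$} if no arrow of $Q_\tau$ with type in $I$ ends at $\chi$. It is a \emph{sink of $\tau$} if no arrow of $Q_\tau$ with type in $I$ starts at $\chi$.
\end{Def}

If $\tau$ meets the interior of $\Delta$, then $I = \{1, \ldots, n\}$, and these are the sources and sinks of $Q_\tau$ in the usual sense. The following lemma extends the acyclicity of cuts of positive type from \cite{DG1, DG2} to unions of cuts.

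\begin{Lem}\label{Lem: Sources exist}
The set of sources of $\tau$ is a nonempty union of cosets of $G_\tau^\bot$, and so is the set of sinks.
\end{Lem}

\begin{proof}
Both sets are invariant under $G_\tau^\bot$. If one of them is empty, then $Q_\tau$ contains an oriented cycle all of whose arrows have types in $I$. This cycle lifts to a path from some $y$ to $y + m$, where $m \in M$ is nonzero, non-negative and supported in $I$. For $v \in \tau$, the function $h_v$ is constant along the path, so $\langle v, m \rangle = 0$. This is impossible, because $\sum_{v \in \tau} v$ has positive coordinates on all of $I$.
\end{proof}

\begin{Pro}\label{Pro: Conflict}
Let $\tau, \tau' \in \Sigma$ have the same support, and let $G_\tau \neq 1$. If some vertex is both a source of $\tau$ and a sink of $\tau'$, then $\F$ is not Schurian.
\end{Pro}

\begin{proof}
Let $I$ be the common support and $\chi$ the given vertex. Let $K \leq \hat G$ be generated by the $\rho_j$ with $j \notin I$. Then $K \leq G_\tau^\bot \cap G_{\tau'}^\bot$, and in particular $K \neq \hat G$. By Lemma~\ref{Lem: Sources exist}, every vertex in $\chi + K$ is a source of $\tau$ and a sink of $\tau'$.

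The arrows with types outside $I$ preserve the cosets of $K$. Therefore the graded pieces with degrees in $\chi + K$ form a quotient module $S$ of $\F_{p_\tau}$, and a submodule $S'$ of $\F_{p_{\tau'}}$. On both $S$ and $S'$, the variable $x_i$ acts as zero for $i \in I$, and invertibly for $i \notin I$ by Lemma~\ref{Lem: Periods}. Moreover, if $m \in M$ is supported outside $I$, then $x^m$ acts as the identity, since it takes the value $1$ at $p_\tau$ and at $p_{\tau'}$.

Choose nonzero $\xi \in S$ and $\xi' \in S'$ of degree $\chi$. By the previous paragraph, the rule $x^y \xi \mapsto x^y \xi'$, for $y \in \Z^n$ supported outside $I$, is a well-defined isomorphism $S \to S'$. The composite
\[ \F_{p_\tau} \twoheadrightarrow S \simeq S' \hookrightarrow \F_{p_{\tau'}} \]
has rank $|K| < |G|$, so it is nonzero and not invertible.
\end{proof}

Mutation of a cut turns a source into a sink without changing the type \cite{DG1}. One might therefore hope to avoid the situation of Proposition~\ref{Pro: Conflict} by choosing other cuts. However, the periods of a cut are shared by all cuts of its type, and they can make this impossible.

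\begin{Theo}\label{Theo: Criterion}
Suppose that $\Sigma$ contains simplices $\tau$ and $\tau'$ with the same support such that $G_\tau \neq 1$ and $G_\tau \cap G_{\tau'} = 1$. Then $X_\Sigma$ has no Schurian natural family.
\end{Theo}

\begin{proof}
Take any natural family. By Lemma~\ref{Lem: Sources exist}, the sources of $\tau$ contain a coset of $G_\tau^\bot$, and the sinks of $\tau'$ contain a coset of $G_{\tau'}^\bot$. We have
\[ G_\tau^\bot + G_{\tau'}^\bot = (G_\tau \cap G_{\tau'})^\bot = \hat G, \]
so the two cosets intersect. Now apply Proposition~\ref{Pro: Conflict}.
\end{proof}

\section{A counterexample of order \texorpdfstring{$16$}{16}}\label{Sec: Counterexample}
We will apply Theorem~\ref{Theo: Criterion} in Section~\ref{Sec: Families}. First we treat a small group for which more is true, namely that a single fibre always has a vertex which is both a source and a sink. Put
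\[ a = \tfrac14(1,2,1,0), \qquad b = \tfrac14(2,1,0,1), \qquad c = \tfrac14(1,0,1,2), \]
and let $G = \langle a, b \rangle \simeq C_4 \times C_4$. Thus $N = \Z^4 + \Z a + \Z b$. The points
\[ c = a + 2b - e_1 - e_2, \qquad d = 2a + b - e_1 - e_2, \qquad u = 2a - e_2, \qquad w = 2b - e_1 \]
all lie in $\Delta \cap N$.

\subsection{The triangulation}
We use a \emph{placing triangulation}. One starts from a full-dimensional simplex and adds points one at a time, each lying outside the convex hull $P$ of the earlier ones. The new point is joined to all boundary simplices lying in facets of $P$ which are visible from it, and the earlier simplices are kept. Placing triangulations are regular, see \cite[Section 4.3]{DRS}.

\begin{Pro}\label{Pro: Triangulation}
The junior simplex of $G$ has a regular unimodular triangulation containing the simplex $\{a, b, c, e_3\}$.
\end{Pro}

\begin{proof}
Start from $\{a,b,c,e_3\}$ and place $d, u, w, e_1, e_2, e_4$ in this order. We write vectors as $\alpha a + \beta b + \gamma c + \varepsilon e_3$. The table gives the coordinates of each new point, together with linear forms which take the value $-1$ on it and are non-negative on all earlier points.
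\[
\begin{array}{c|c|c|c|c}
\text{point} & 4 \cdot \text{point} & (\alpha, \beta, \gamma, \varepsilon) & \text{form} & \text{earlier points where it vanishes} \\ \hline
d & (0,1,2,1) & (1,-1,1,0) & \beta & a, c, e_3 \\ \hline
u & (2,0,2,0) & (-1,2,-1,1) & \alpha & b, c, e_3 \\
 & & & \gamma & a, b, e_3 \\ \hline
w & (0,2,0,2) & (2,-2,2,-1) & \varepsilon & a, b, c, d \\ \hline
e_1 & (4,0,0,0) & (-2,4,-2,1) & \alpha + \varepsilon & b, c, u \\
 & & & \gamma + \varepsilon & a, b, u \\ \hline
e_2 & (0,4,0,0) & (3,-2,1,-1) & \beta + \gamma & a, d, w, e_3 \\
 & & & \gamma + 2\varepsilon & a, b, w, e_1 \\ \hline
e_4 & (0,0,0,4) & (1,-2,3,-1) & \alpha + \beta & c, d, w, e_3 \\
 & & & \alpha + 2\varepsilon & b, c, w, e_1
\end{array}
\]
In each row, the points in the last column span an affine plane. So each form defines a facet visible from the new point, and in particular that point lies outside the previous convex hull. We obtain a regular triangulation of $\Delta$ containing $\{a,b,c,e_3\}$.

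All earlier points are vertices of the triangulation built so far. Hence each of the five facets with three listed points contributes at least one tetrahedron, and each of the five facets with four listed points contributes at least two. Together with the initial one, this gives at least $1 + 5 + 10 = 16$ lattice tetrahedra. Since $\Delta$ has normalised volume $16$, there are exactly $16$, and all of them are unimodular.
\end{proof}

\subsection{An isolated vertex}
For $n > 4$, we let $G$ act trivially on the additional coordinates, and we join the above triangulation with $e_5, \ldots, e_n$. For every $n \geq 4$, this gives a regular unimodular triangulation $\Sigma$ with a maximal simplex
\[ \sigma = \{ a, b, c, e_3, e_5, \ldots, e_n \}. \]

\begin{Pro}\label{Pro: Isolated}
For every natural family on $X_\Sigma$, the quiver $Q_\sigma$ has an isolated vertex.
\end{Pro}

\begin{proof}
By Lemma~\ref{Lem: Periods}, all arrows of types $3, 5, \ldots, n$ are deleted in $Q_\sigma$. It remains to consider the types $1$, $2$ and $4$.

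The element $ia + jb$ of $G$ is $\frac14(i + 2j,\, 2i + j,\, i,\, j)$. From this we read off that $G_a = \langle a \rangle$, $G_b = \langle b \rangle$ and $G_c = \langle c \rangle$, each of order $4$. Each of $a$, $b$, $c$ has a coordinate equal to $\frac14$, so Lemma~\ref{Lem: Rigid} provides labels $\lambda_a, \lambda_b, \lambda_c$. As $G = \langle a \rangle \times \langle b \rangle$, the map $(\lambda_a, \lambda_b)$ is a bijection $\hat G \to \{0,1,2,3\}^2$, and we use it to name the vertices. Since $c \equiv a + 2b$ modulo $\Z^4$, there is a constant $\delta \in \{0,1,2,3\}$ with
\[ \lambda_c = (\lambda_a + 2 \lambda_b + \delta) \bmod 4. \]
By Lemma~\ref{Lem: Rigid}, the arrows at a vertex are deleted exactly under the following conditions.
\[
\begin{array}{c|c|c}
\text{type} & \text{outgoing arrow} & \text{incoming arrow} \\ \hline
1 & \lambda_a = 3 \text{ or } \lambda_b \geq 2 \text{ or } \lambda_c = 3 & \lambda_a = 0 \text{ or } \lambda_b \leq 1 \text{ or } \lambda_c = 0 \\
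2 & \lambda_a \geq 2 \text{ or } \lambda_b = 3 & \lambda_a \leq 1 \text{ or } \lambda_b = 0 \\
4 & \lambda_b = 3 \text{ or } \lambda_c \geq 2 & \lambda_b = 0 \text{ or } \lambda_c \leq 1
\end{array}
\]
In particular, a vertex with $\lambda_b = 0$ has no incoming arrows, and a vertex with $\lambda_b = 3$ has no outgoing arrows. We distinguish three cases.
\begin{enumerate}
\item If $\delta \in \{0, 3\}$, consider the vertex $(3,0)$. Here $\lambda_a = 3$ and $\lambda_c \in \{3, 2\}$, so it has no outgoing arrows either.
\item If $\delta = 1$, consider the vertex $(2,0)$. Here $\lambda_a = 2$ and $\lambda_c = 3$, so it has no outgoing arrows either.
\item If $\delta = 2$, consider the vertex $(0,3)$. Here $\lambda_a = 0$ and $\lambda_c = 0$, so it has no incoming arrows either.
\end{enumerate}
In each case, the vertex is isolated.
\end{proof}

\begin{Exp}
For $\delta = 0$, the quiver $Q_\sigma$ is drawn below. The arrows of types $1$, $2$ and $4$ are solid, dashed and dotted, respectively. The vertex $(3,0)$ is isolated, and the vertices $(0,2)$, $(0,3)$, $(2,3)$ form a further component.
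\[
\begin{tikzpicture}[-Stealth, x=1.6cm, y=1.1cm]
\foreach \xa in {0,...,3}{\foreach \xb in {0,...,3}{
\node[inner sep=2pt] (v\xa\xb) at (\xa,\xb) {\scriptsize $(\xa,\xb)$};}}
\foreach \xp/\xq in {00/12,10/22,20/32,01/13,21/33}{\draw (v\xp) -- (v\xq);}
\foreach \xp/\xq in {00/21,01/22,02/23,10/31,11/32,12/33}{\draw[dashed] (v\xp) -- (v\xq);}
\foreach \xp/\xq in {00/01,10/11,21/22,31/32,02/03,12/13}{\draw[dotted, thick] (v\xp) -- (v\xq);}
\end{tikzpicture}
\]
\end{Exp}

We can now prove our main result.

\begin{Theo}\label{Theo: Main}
Let $n \geq 4$ and let $G = \langle \frac14(1,2,1,0), \frac14(2,1,0,1) \rangle \leq \SL_4(\C) \leq \SL_n(\C)$. There exist a projective crepant resolution $X \to \C^n/G$ and a point $p \in X$ such that every natural family on $X$ has a decomposable fibre at $p$. In particular:
\begin{enumerate}
\item $X$ is not isomorphic to $\MM_\theta$, to $Y_\theta$, or to the normalisation of $Y_\theta$, for any generic $\theta$.
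\item No natural family on $X$ induces an equivalence $\Db(\coh X) \simeq \Db(\operatorname{mod} R \ast G)$.
\item There is no tilting bundle $\mathcal{T}$ on $X$ with $\End_X(\mathcal{T}) \simeq R \ast G$ as $R^G$-algebras.
\end{enumerate}
\end{Theo}

\begin{proof}
Take $X = X_\Sigma$ and $p = p_\sigma$. The resolution is projective and crepant by Proposition~\ref{Pro: Triangulation}. Let $\F$ be a natural family. By Propositions~\ref{Pro: Families give cuts} and \ref{Pro: Isolated}, the $16$-dimensional module $\F_p$ has a one-dimensional direct summand. Hence $\F$ is not Schurian, and (1)--(3) follow from Proposition~\ref{Pro: Schurian}.
\end{proof}

\begin{Rem}
By \cite[Theorem 1.1]{Yam1}, a natural family identifies a crepant resolution with the normalisation of a fine moduli space of $G$-constellations if and only if all its fibres are indecomposable. That statement includes moduli spaces which are not GIT quotients. So $X$ is not a fine moduli space in this wider sense either. Note also that the proof of Proposition~\ref{Pro: Isolated} only uses the chart of $\sigma$. It therefore applies to every crepant resolution whose triangulation contains $\sigma$.
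\end{Rem}

\section{Infinite families}\label{Sec: Families}
For positive integers $a_1, \ldots, a_{n-1}$, we consider the group
\[ G(a_1, \ldots, a_{n-1}) = \{ \diag(g_1, \ldots, g_n) \in \SL_n(\C) \mid g_i^{a_i} = 1 \text{ for } i < n \}. \]
Let $f_1, f_2, \ldots$ denote the standard basis of $\Z^{n-1}$. The affine map
\begin{equation}\label{Eq: Coordinates}
(z_1, \ldots, z_{n-1}) \mapsto \Big( \frac{z_1}{a_1}, \ldots, \frac{z_{n-1}}{a_{n-1}},\, 1 - \sum_{i < n} \frac{z_i}{a_i} \Big)
\end{equation}
identifies the lattice simplex $\Delta(a_1, \ldots, a_{n-1}) = \conv(0, a_1 f_1, \ldots, a_{n-1} f_{n-1})$ with the junior simplex of this group. We first describe a supply of triangulations for these simplices, and then apply Section~\ref{Sec: Sources} to them.

\subsection{Chimneys}
Let $P_0$ be a lattice polytope, and let $\ell$ be a nonzero affine function which is integral on the lattice and non-negative on $P_0$. The polytope
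\[ P = \{ (x, z) \mid x \in P_0,\ 0 \leq z \leq \ell(x) \} \]
is called a \emph{chimney} over $P_0$. For a lattice point $x \in P_0$, we write $x^- = (x, 0)$ and $x^+ = (x, \ell(x))$. It is known that chimneys inherit regular unimodular triangulations, see \cite{HPPS}. We include the argument because we need to know the simplices.

\begin{Lem}\label{Lem: Chimney}
Let $\Sigma_0$ be a regular unimodular triangulation of $P_0$, and let $\prec$ be a total order on the lattice points of $P_0$. Then $P$ has a regular unimodular triangulation with the following property. For every $\tau \in \Sigma_0$, $x \in \tau$ and integer $0 \leq z \leq \ell(x)$, it contains the simplex
\[ \{ y^+ \mid y \in \tau,\ y \prec x \} \cup \{ (x,z) \} \cup \{ y^- \mid y \in \tau,\ y \succ x \}. \]
If $z < \ell(x)$, it also contains the simplex obtained by adding $(x, z+1)$.
\end{Lem}

\begin{proof}
Let $\omega_0$ be a lifting function inducing $\Sigma_0$. Choose real numbers $t_{x,1} < \cdots < t_{x, \ell(x)}$ for each lattice point $x$, such that $t_{x,j} < t_{y,k}$ whenever $x \prec y$. Put
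\[ \omega_1(x,z) = t_{x,1} + \cdots + t_{x,z}. \]
The lifting function $(x,z) \mapsto \omega_0(x)$ divides $P$ into the chimneys over the maximal simplices $\tau$ of $\Sigma_0$. For small $\epsilon > 0$, the function $\omega_0 + \epsilon \omega_1$ refines this subdivision, and on each such chimney it induces the same subdivision as $\omega_1$.

The lattice points of the chimney over $\tau$ lie over the vertices of $\tau$, on which an affine function may take arbitrary values. So for $\eta \in \mathbb{R}$, the largest lower face with slope $\eta$ in the $z$-direction consists of the points minimising $\omega_1(x,z) - \eta z$ over each $x \in \tau$. If $\eta = t_{x,j}$, the minimisers over $x$ are $z = j-1$ and $z = j$. Otherwise the unique minimiser is $z = \#\{ j \mid t_{x,j} < \eta \}$. Since the $t_{x,j}$ are distinct, every maximal cell consists of one point over each vertex of $\tau$ and one further point at vertical distance $1$ from one of these. Such a cell is a unimodular simplex. The simplices in the statement are faces of those obtained for suitable values of $\eta$.
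\end{proof}

If $a_{n-1}$ is a multiple of all the other $a_i$, then $\Delta(a_1, \ldots, a_{n-1})$ is the chimney over $\Delta(a_1, \ldots, a_{n-2})$ with $\ell(z) = a_{n-1}(1 - \sum_{i \leq n-2} z_i/a_i)$. Under \eqref{Eq: Coordinates}, the points $x^-$ have vanishing coordinate $n-1$, and the points $x^+$ have vanishing coordinate $n$.

\subsection{Dimension four}
Our first family is a direct application of the group-theoretic obstruction.

\begin{Theo}\label{Theo: Fourfolds}
Let $p \geq 2$ and $q \geq 3$ be coprime, and let $G = G(p, q, pq) \leq \SL_4(\C)$. Then $\C^4/G$ has a projective crepant resolution with no Schurian natural family.
\end{Theo}

\begin{proof}
We first triangulate the triangle $\Delta(p,q)$. Let $\kappa_1, \kappa_2, \kappa_3$ be the barycentric coordinates of the unimodular triangle $\{ f_1, f_2, 2f_2 \}$, and lift the lattice points by $\kappa_1^2 + \kappa_2^2 + \kappa_3^2$. This function is strictly convex, so all lattice points are vertices of the induced subdivision. On the lattice, it takes its minimum exactly at $f_1$, $f_2$ and $2f_2$. A small generic perturbation therefore gives a regular triangulation $\Sigma_0$ which contains $\{f_1, f_2, 2f_2\}$ and uses all lattice points. In the plane, such a triangulation is unimodular.

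Apply Lemma~\ref{Lem: Chimney} with an order in which $2f_2 \prec f_1 \prec f_2$. We obtain a regular unimodular triangulation of the junior simplex containing the edges
\[ \tau = \{ (2f_2)^+, f_1^- \} \quad \text{and} \quad \tau' = \{ f_1^+, f_2^- \}. \]
Since $p \geq 2$ and $q \geq 3$, the points $(2f_2)^+$, $f_1^-$, $f_1^+$, $f_2^-$ have supports $\{2,3\}$, $\{1,4\}$, $\{1,3\}$, $\{2,4\}$ under \eqref{Eq: Coordinates}. So both edges have full support, and
\begin{align*}
G_\tau &= \{ \diag(\alpha, \beta, \beta^{-1}, \alpha^{-1}) \mid \alpha^p = \beta^q = 1 \}, \\
G_{\tau'} &= \{ \diag(\alpha, \beta, \alpha^{-1}, \beta^{-1}) \mid \alpha^p = \beta^q = 1 \}.
\end{align*}
An element of both groups has $\alpha = \beta$, and is trivial because $p$ and $q$ are coprime. The claim follows from Theorem~\ref{Theo: Criterion}.
\end{proof}

\subsection{Hypersurfaces}
Let $G = G(3, \ldots, 3) \leq \SL_n(\C)$. The ring $R^G$ is generated by $y_i = x_i^3$ and $t = x_1 \cdots x_n$, so $\C^n/G$ is the hypersurface $y_1 \cdots y_n = t^3$. Here each pair of edges that we use imposes one linear equation on the positions of the cuts, and we combine three such equations.

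\begin{Theo}\label{Theo: Hypersurfaces}
For $n \geq 5$, the hypersurface $y_1 \cdots y_n = t^3$ has a projective crepant resolution with no Schurian natural family.
\end{Theo}

\begin{proof}
Step 1: We construct the triangulation. Write $\Delta^{(j)} = \Delta(3, \ldots, 3) \subseteq \mathbb{R}^j$, which for $j \geq 2$ is a chimney over $\Delta^{(j-1)}$. Starting from the segment $\Delta^{(1)}$, apply Lemma~\ref{Lem: Chimney} repeatedly up to $\Delta^{(n-2)}$, each time with an order in which $0$ comes first. For $i < j$, the segment $\{0, f_i\}$ is an edge of every unimodular triangulation of $\Delta^{(j-1)}$. Taking $x = 0$ and $z = 1$ in the lemma shows that $\{ f_i, f_j, 2f_j \}$ is a triangle of $\Delta^{(j)}$. It survives in the bottom facets at all later steps.

Since $n - 2 \geq 3$, we may pass to $\Delta^{(n-1)}$ using an order with $2f_2 \prec 2f_3 \prec f_1 \prec f_2 \prec f_3$. The resulting regular unimodular triangulation $\Sigma$ contains the edges $\{ (2f_j)^+, f_i^- \}$ and $\{ f_i^+, f_j^- \}$ for all $1 \leq i < j \leq 3$. Write $A = n$, $B = n-1$ and $[k|l] = \frac13(2 e_k + e_l)$. Under \eqref{Eq: Coordinates}, these edges become
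\[ \tau_{ij} = \{ [j|B], [A|i] \} \quad \text{and} \quad \tau'_{ij} = \{ [B|i], [A|j] \}, \]
and both have support $\{i, j, A, B\}$.

Step 2: Suppose that $X_\Sigma$ has a Schurian natural family. We have $\hat G = (\Z/3\Z)^n/\langle (1, \ldots, 1) \rangle$, and all equations below are in $\Z/3\Z$. Lemma~\ref{Lem: Rigid} applies to $[k|l]$ with $r = 3$, and the label of $\chi$ is $\chi_l - \chi_k$ up to a constant. The sources of the simplex $\{[k|l]\}$ are the vertices with label $0$, and the sinks are those with label $2$. So there is $\mu_{kl} \in \Z/3\Z$ such that $\chi$ is
\[ \text{a source} \iff \chi_l - \chi_k = \mu_{kl} - 1, \qquad \text{a sink} \iff \chi_l - \chi_k = \mu_{kl} + 1. \]
If $\mu_{kl} + \mu_{lk} = 0$, the sources of $\{[k|l]\}$ are sinks of $\{[l|k]\}$, contradicting Proposition~\ref{Pro: Conflict}. Hence
\begin{equation}\label{Eq: Nonzero}
\mu_{kl} + \mu_{lk} \neq 0 \quad \text{for all } k \neq l.
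\end{equation}

Step 3: Fix $1 \leq i < j \leq 3$ and $\epsilon \in \{1, -1\}$, and consider the system
\begin{align*}
\chi_i - \chi_A &= \mu_{Ai} - \epsilon, & \chi_B - \chi_j &= \mu_{jB} - \epsilon, \\
\chi_i - \chi_B &= \mu_{Bi} + \epsilon, & \chi_j - \chi_A &= \mu_{Aj} + \epsilon.
\end{align*}
For $\epsilon = 1$, a solution is a source of $\tau_{ij}$ and a sink of $\tau'_{ij}$. For $\epsilon = -1$, it is a sink of $\tau_{ij}$ and a source of $\tau'_{ij}$. By Proposition~\ref{Pro: Conflict}, neither system has a solution.

The only relation among the four left-hand sides is that the first is the sum of the other three. So the system is solvable exactly when $\mu_{Ai} - \mu_{Bi} - \mu_{jB} - \mu_{Aj} = 2 \epsilon$. As both nonzero values are excluded, this expression is $0$. Writing $\nu_k = \mu_{Ak} - \mu_{Bk}$, we obtain
\[ \nu_i - \nu_j = \mu_{Bj} + \mu_{jB} \quad \text{for all } 1 \leq i < j \leq 3. \]
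The cases $(1,3)$ and $(2,3)$ give $\nu_1 = \nu_2$. Then the case $(1,2)$ gives $\mu_{B2} + \mu_{2B} = 0$, which contradicts \eqref{Eq: Nonzero}.
\end{proof}

By Proposition~\ref{Pro: Schurian}, the resolutions in Theorems~\ref{Theo: Fourfolds} and \ref{Theo: Hypersurfaces} also satisfy conclusions (1)--(3) of Theorem~\ref{Theo: Main}.

Two weaker forms of the Craw--Ishii statement are left open by our results. Our obstructions depend on the chosen triangulation, which leads to the first.

\begin{Ques}\label{Ques: Existence}
Let $G \leq \SL_n(\C)$ be abelian, and suppose that $\C^n/G$ has a projective crepant resolution. Is at least one such resolution the normalisation of $Y_\theta$ for a generic $\theta$?
\end{Ques}

For semistable modules, a vertex $\chi$ which is a source for one fibre and a sink for another only forces $\theta(\chi) = 0$. In view of the positive result on coarse moduli spaces in \cite{Yam1}, we also ask the following.

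\begin{Ques}\label{Ques: Coarse}
Is every projective crepant resolution of an abelian quotient singularity the normalised coherent component of a coarse moduli space of $\theta$-semistable $G$-constellations, for some possibly non-generic $\theta$?
\end{Ques}

\end{document}
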